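\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}

\title[Predissociation widths below a crossing]{A short proof of the asymptotics of predissociation resonances below an energy level crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ashida's theorem on the resonances of two coupled one dimensional Schr\"odinger operators whose potentials cross in the classically forbidden region. It yields the positions and the exponentially small widths, with the original remainder estimates. The resonant states are obtained from a single integral equation on the whole line, and the widths are read off from their flux at one point.
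\end{abstract}
\maketitle

\section{Introduction}\label{intro}
This paper concerns the semiclassical resonances created by a bonding potential $V_1$ and an anti-bonding potential $V_2$, at energies strictly between the bottom of the well and the level where the potentials cross. Their asymptotics were found by Ashida \cite{As}. Our purpose is to prove that theorem more simply.

For a scalar operator, the width of a shape resonance is governed by the Agmon distance $S$ across the barrier; see Helffer--Sj\"ostrand \cite{HeS} and, in one dimension, Servat \cite{Se}. For molecules, the Born--Oppenheimer approximation \cite{KMSW} leads to systems, and the relevant distance is that of $\min\{V_1,V_2\}$. At the bottom of the well, Klein \cite{Kl} proves the corresponding upper bound on the width, and Grigis--Martinez \cite{GM} obtain a full expansion.

In one dimension, Fujii\'e--Martinez--Watanabe treat energies near the crossing in \cite{FMW} and above it in \cite{FMW2}. Below the crossing, Ashida shows that the widths are of size $h^2e^{-2S/h}$ and computes the coefficient. Martinez--Sordoni \cite{MS} obtain the exponential rate, without the coefficient, in higher dimensions. The only earlier proof of the precise formula that we know is that of \cite{As}. It cuts the line into four intervals, builds twelve solutions of the system from twelve fundamental solutions, and connects them at three points. After a change of bases, the width appears as an exponentially small term in a $4\times4$ Wronskian.

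Here we do not cut the line at the crossing or at the turning points. We give the two components of the solution different weights, chosen so that one Neumann series converges everywhere. The only estimate needed is Lemma \ref{key}, in which one change of variable handles the crossing and the turning points together. The quantisation condition is needed only up to $\cO(h^{1/2})$, because Green's formula then gives the width. Apart from elementary analysis, we use only the standard asymptotics of the Airy functions.

Several ingredients are borrowed. Successive approximation with scalar fundamental solutions comes from \cite{FMW}. Weighted supremum norms, and the gain of $h^{1/2}$ at the crossing, already occur in \cite{As} on the separate intervals. Green's formula is used for widths in \cite{HeS,GM,MS}, and \cite{FMW2} also locates the resonances roughly before studying the resonant states. Our comparison functions are Langer's (see \cite[Chap.~11]{Ol}), and normalising them by differentiation in the energy is a classical device (cf.\ \cite{Fu}). The formula \eqref{golden} that we arrive at is the golden rule of the physics literature (cf.\ \cite[\S 90]{LL}). What we add is the global pair of weights, which removes the connection problem.

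Sect.~\ref{results} states the theorem. Sect.~\ref{prelim} introduces the comparison functions, and Sect.~\ref{fund} proves the weighted estimate. We solve the system in Sect.~\ref{system}, locate the resonances in Sect.~\ref{quant}, and compute their widths in Sect.~\ref{width}.

\section{Assumptions and results}\label{results}
Let $P_j=-h^2\partial_x^2+V_j(x)$ and $W=r_0(x)+hr_1(x)\partial_x$, with formal adjoint $W^*=r_0-hr_1'-hr_1\partial_x$. The system under study is
\begin{equation}\label{sys}
Pu=Eu,\qquad P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix}.
\end{equation}
The hypotheses are those of \cite{As}.

\smallskip
\noindent\textbf{Assumption (A1)} For some $\delta_0>0$, the potentials $V_1,V_2$ are holomorphic in $\Gamma=\{|\Im x|<\delta_0\langle\Re x\rangle\}$ and real on $\mathbb R$. Here $\langle z\rangle=(1+|z|^2)^{1/2}$.

\noindent\textbf{Assumption (A2)} Both potentials have limits as $\Re x\to\pm\infty$ in $\Gamma$. For some $E'\in\mathbb R$, the limit of $V_2$ at $+\infty$ is less than $E'$, and the other three limits are greater than $E'$.

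\noindent\textbf{Assumption (A3)} For some $a_0<b_0<0<c_0$ the following inequalities hold:
\begin{gather*}
V_1,V_2>E'\text{ on }(-\infty,a_0),\qquad V_1<E'<V_2\text{ on }(a_0,b_0),\\
E'<V_1<V_2\text{ on }(b_0,0),\qquad E'<V_2<V_1\text{ on }(0,c_0),\\
V_2<E'<V_1\text{ on }(c_0,+\infty),\\
V_1'(a_0)<0,\quad V_1'(b_0)>0,\quad V_2'(c_0)<0,\quad V_1'(0)>V_2'(0).
\end{gather*}

\noindent\textbf{Assumption (A4)} The coefficients $r_0,r_1$ are holomorphic and bounded in $\Gamma$, and real on $\mathbb R$.

\begin{rem}
It is understood that $V_2(a_0)>E'$. This is implicit in \cite{As}, where $V_2=E$ is taken to have a single root. The conditions on the derivatives exclude $V_2(b_0)=E'$, $V_j(0)=E'$ and $V_1(c_0)=E'$. Thus $V_2>E'$ on $(-\infty,c_0)$ and $V_1>E'$ on $(b_0,+\infty)$.
\end{rem}

Fix a small $\theta>0$, and let $\mathbb R_\theta\subset\Gamma$ be a distortion of $\mathbb R$ whose left end is real and whose right end lies on $e^{i\theta}\mathbb R$. The set $\mathrm{Res}(P)$ of resonances consists of the eigenvalues of $P$ on $L^2(\mathbb R_\theta)\oplus L^2(\mathbb R_\theta)$.

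For $E$ near $E'$, let $a(E),b(E)$ be the roots of $V_1=E$ near $a_0,b_0$, and let $c(E)$ be the root of $V_2=E$ near $c_0$. Put
\begin{gather*}
\cA(E)=\int_{a(E)}^{b(E)}\sqrt{E-V_1}\,dx,\\
S(E)=\int_{b(E)}^0\sqrt{V_1-E}\,dx+\int_0^{c(E)}\sqrt{V_2-E}\,dx.
\end{gather*}
The action $\cA$ is holomorphic near $E'$, and $\cA'(E')>0$. For a small $d>0$ and an arbitrary $C_0>0$, set $I=[E'-d,E'+d]$, $\tilde I=[E'-2d,E'+2d]$ and
\[
\mathcal D_I=\{E\in\mathbb C;\ \Re E\in I,\ -C_0h<\Im E<0\}.
\]
The index $k$ runs over the integers with $(k+\frac12)\pi h\in\cA(\tilde I)$, and we write $e_k=\cA^{-1}((k+\frac12)\pi h)$.

\begin{thm}[Ashida]\label{main}
Assume (A1)--(A4). For small $h>0$ there are complex numbers $E_k=E_k(h)$ such that $\mathrm{Res}(P)\cap\mathcal D_I=\{E_k\}_k\cap\mathcal D_I$ and, uniformly in $k$,
\begin{align*}
\Re E_k&=e_k+\cO(h^{3/2}),\\
\Im E_k&=-\frac{\pi h^2}{4}\,
\frac{\bigl(r_0(0)+r_1(0)\sqrt{V_1(0)-e_k}\bigr)^2\,e^{-2S(e_k)/h}}
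{\cA'(e_k)\sqrt{V_1(0)-e_k}\,\bigl(V_1'(0)-V_2'(0)\bigr)}
+\cO\bigl(h^{5/2}e^{-2S(e_k)/h}\bigr).
\end{align*}
\end{thm}

\section{Some preliminaries}\label{prelim}
Throughout, $\lambda\in\tilde I$ is a real energy and $E$ varies in the disc
\[
D=\{E\in\mathbb C;\ |E-\lambda|<(C_0+1)h\}.
\]
All estimates are uniform in $\lambda$, $E$ and small $h$. When no argument is shown, $a,b,c$ and $S$ are taken at $\lambda$. We write $|v|_h=|v|+|hv'|$ and $\cW[v,w]=vw'-v'w$.

For a large fixed $X$ we use the contour
\[
\gamma=\{x+i\tan\theta\,\max(0,\min(x,2x-2X));\ x\in\mathbb R\},
\]
which is real up to $X$. It may replace $\mathbb R_\theta$, since solutions of \eqref{sys} are holomorphic in $\Gamma$ and the two contours agree near infinity. In inequalities and in weight functions, a point of $\gamma$ is identified with its real part. We call the parts $x<-X$ and $x>X$ the \emph{ends} of $\gamma$.

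On the ends the potentials are close to their limits, and on the right end the slope of $\gamma$ is $\tan\theta$ or $2\tan\theta$. So if $X$ is large there is $\varepsilon>0$ such that the following functions increase along $\gamma$ at a rate at least $2\varepsilon$ with respect to $\Re x$:
\begin{equation}\label{rates}
\begin{array}{ll}
\Re\int^x\sqrt{V_1-E}&\text{on both ends},\\[3pt]
\Re\int^x\sqrt{V_2-E}&\text{on the left end},\\[3pt]
\Re\int^x\sqrt{E-V_2}\ \text{ and }\ \Im\int^x\sqrt{E-V_2}&\text{on the right end}.
\end{array}
\end{equation}
By Cauchy's estimates, the derivatives of $V_j$ and $r_1$ are bounded on $\gamma$. Define
\begin{gather*}
p_j=\sqrt{\max(V_j-\lambda,0)}\ \text{ on }[-X,X],\qquad p_j=2\varepsilon\ \text{ on the ends},\\
\ell_j(x,y)=\Bigl|\int_x^yp_j\Bigr|,\qquad
m(x)=\Bigl(1+\sum_{t=a,b,c}|x-t|^{-1/2}\Bigr)^{1/2}.
\end{gather*}

Let $x_0=(a_0+b_0)/2$. To each turning point $t$ we attach a part $J_t$ of $\gamma$, an index $j$, and a sign $\sigma_t$ that points to its classically forbidden side:
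\[
\begin{array}{c|ccc}
t&a&b&c\\ \hline
J_t&\{x\le x_0\}&\{x\ge x_0\}&\gamma\\
j&1&1&2\\
\sigma_t&-1&+1&-1
\end{array}
\]
On the forbidden and on the allowed side of $t$ in $J_t$ we put, respectively,
\[
s_t(x)=\sigma_t\int_{t(E)}^x\sqrt{V_j-E},\qquad \nu_t(x)=\sigma_t\int_x^{t(E)}\sqrt{E-V_j}.
\]
Langer's variable $\xi_t$ equals $(\frac32s_t)^{2/3}$ on the first side and $-(\frac32\nu_t)^{2/3}$ on the second. Since the zero $t(E)$ is simple, $\xi_t$ is holomorphic in $(x,E)$ across it, with $\xi_t'\ne0$ and $\xi_t\xi_t'^2=V_j-E$. On the ends we take principal powers, as we may because $\Re s_t$ and $\Re\nu_c$ are positive there by \eqref{rates}. With $g_t=(\sigma_t\xi_t')^{-1/2}$ and $q_t=g_t''/g_t$, set
\[
\varphi_t=\sqrt\pi\,h^{-1/6}g_t\,\Ai(h^{-2/3}\xi_t),\qquad
\chi_t=\sqrt\pi\,h^{-1/6}g_t\,(\Bi+i\Ai)(h^{-2/3}\xi_t).
\]
For real $x$ and $E$, $\varphi_t$ is real and equals $\Im\chi_t$.

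We recall from \cite[Chap.~11]{Ol} that $\cW[\Ai,\Bi]=1/\pi$ and that, for $|\arg z|\le\pi/3$, $|z|\ge1$ and $\zeta=\frac23z^{3/2}$,
\begin{equation}\label{airy}
\begin{gathered}
\Ai(z)=\frac{e^{-\zeta}}{2\sqrt\pi z^{1/4}}\bigl(1+\cO(\zeta^{-1})\bigr),\qquad \Bi(z)=\cO(z^{-1/4}e^{\zeta}),\\
(\Bi\pm i\Ai)(-z)=\frac{e^{\pm i(\zeta+\pi/4)}}{\sqrt\pi z^{1/4}}\bigl(1+\cO(\zeta^{-1})\bigr).
\end{gathered}
\end{equation}
The derivatives obey the formulas obtained by differentiating the exponentials.

\begin{lem}\label{scalar}
(i) On $J_t$, the functions $\varphi_t$ and $\chi_t$ solve $(P_j-E+h^2q_t)v=0$. Moreover $q_t=\cO(1)$ and $h\cW[\varphi_t,\chi_t]=\sigma_t$.

(ii) Let $x\in J_t\cap[-X,X]$ stay a fixed distance away from $t$. On the forbidden side,
\begin{equation}\label{forb}
(\varphi_t,h\varphi_t')=\tfrac12(V_j-E)^{-1/4}e^{-s_t/h}\bigl[(1,-\sigma_t\sqrt{V_j-E})+\cO(h)\bigr].
\end{equation}
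On the allowed side, with $\vartheta_t=\nu_t/h+\pi/4$,
\begin{equation}\label{allow}
(\varphi_t,h\varphi_t')=\bigl((E-V_j)^{-1/4}\sin\vartheta_t,\ -\sigma_t(E-V_j)^{1/4}\cos\vartheta_t\bigr)+\cO(h).
\end{equation}

(iii) For $x,y\in J_t$ one has
\begin{align}
|\varphi_t|_h(x)\,|\chi_t|_h(y)&\le Cm(x)m(y)e^{-\ell_j(x,y)/h}&&\text{if }\sigma_t(x-y)\ge0,\label{prod}\\
|\varphi_t|_h(x)&\le Cm(x)e^{-\ell_j(t,x)/h}&&\text{unless $t=c$ and $x>X$}.\label{decay}
\end{align}
\end{lem}

\begin{proof}
The equation and the Wronskian follow by differentiation. On an end, $g_t$ is a constant multiple of $s_t^{1/6}(V_j-E)^{-1/4}$ or of $\nu_c^{1/6}(E-V_2)^{-1/4}$, so $g_t'/g_t$ and $q_t$ are bounded. Part (ii) is \eqref{airy}, since $\Im\nu_t=\cO(h)$ on $[-X,X]$.

For (iii), let $L(x)=\sigma_t\int_t^xp_j$ on $J_t\cap[-X,X]$. On a forbidden end let $L=\Re s_t$, and on the right end of $J_c$ let $L=-\Im\nu_c$. The jumps of $L$ at $\pm X$ are $\cO(h)$, and $\sigma_tL'\ge p_j$ by \eqref{rates}. It is therefore enough to show
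\[
|\varphi_t|_h\le Cme^{-L/h},\qquad |\chi_t|_h\le Cme^{L/h}.
\]
On the ends this is again \eqref{airy}, where for $\varphi_c$ we use $\Im\nu_c\ge-Ch$.

On $[-X,X]$, put $z=h^{-2/3}\xi_t(x;E)$ and $z_0=h^{-2/3}\xi_t(x;\lambda)\in\mathbb R$. For $Y=\Ai$ (upper sign) or $Y=\Bi+i\Ai$ (lower sign), \eqref{airy} gives
\[
|Y|+\langle z_0\rangle^{-1/2}|Y'|\le C\langle z_0\rangle^{-1/4}e^{\mp L/h}
\]
at $z_0$. Since $|z-z_0|\le Ch^{1/3}\le C'\langle z_0\rangle^{-1/2}$, Gronwall's inequality for $Y''=zY$ gives the same bound at $z$. We conclude by noting that $h^{-1/6}\langle z_0\rangle^{-1/4}\le|\xi_t(x;\lambda)|^{-1/4}\le Cm(x)$.
\end{proof}

We shall not need exact solutions of $(P_j-E)v=0$. The terms $h^2q_t$ will be treated as part of the perturbation.

\section{Fundamental solutions}\label{fund}
On $J_t\times J_t$ consider the kernel
\[
G_t(x,y)=\begin{cases}\varphi_t(x)\chi_t(y)&\text{if }\sigma_t(x-y)\ge0,\\ \chi_t(x)\varphi_t(y)&\text{otherwise.}\end{cases}
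\]
Let $K_2$ be the integral operator with kernel $G_c$, and let $q_2=q_c$. Let $K_1$ act separately on $J_a$ and $J_b$, with kernels $G_a$ and $G_b$, and let $q_1$ equal $q_a$ and $q_b$ there. By Lemma \ref{scalar}(i),
\begin{equation}\label{inverse}
(P_j-E+h^2q_j)K_jv=hv.
\end{equation}
This holds on all of $\gamma$ if $j=2$, and on each of $J_a,J_b$ if $j=1$.

Now we choose the weights. For $\eta\in\{0,\varepsilon\}$, let $p=\min(p_1,p_2)$ on $[b,c]$, $p=\eta$ on the ends, and $p=0$ elsewhere. Put
\[
\Phi(x)=\Bigl|\int_b^xp\Bigr|,\qquad \rho_j(x)=\int_0^x(p_j-p).
\]
On $[b,X]$ the function $\Phi$ is the Agmon distance from the well, and $\Phi(X)=S$. Both $\rho_j$ are nondecreasing. The weights are
\[
w_2=me^{-\Phi/h},\qquad w_1=\omega w_2,\qquad
\omega(x)=\begin{cases}1&\text{if }x\le0,\\ e^{-\rho_1(x)/h}+h^{1/2}&\text{if }x>0.\end{cases}
\]
The factor $\omega$ expresses that the first component becomes the smaller one after the crossing. Let $B_j$ be the Banach space of functions that are locally absolutely continuous on each of $J_a,J_b$ and have finite norm
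\[
\|v\|_j=\operatorname*{ess\,sup}\,|v|_h/w_j.
\]
A jump at $x_0$ is allowed, and derivatives are taken on each side separately.

\begin{lem}\label{key}
If $|v|\le w_2$, then $\|K_1v\|_1+\|K_2v\|_2\le C$. If $|v|\le w_1$, then $\|K_2v\|_2\le Ch^{1/2}$.
\end{lem}

\begin{proof}
For $f\ge0$ set
\[
Q_jf(x)=\int_{\mathbb R}e^{-|\rho_j(x)-\rho_j(y)|/h}f(y)\,m(y)^2\,dy.
\]
We have $\ell_j(x,y)-|\Phi(x)-\Phi(y)|\ge|\rho_j(x)-\rho_j(y)|$. Hence, by \eqref{prod}, the bound $|v|\le fw_2$ implies $|K_jv|_h\le Cw_2\,Q_jf$. It remains to prove
\begin{equation}\label{three}
Q_j1\le C,\qquad Q_11\le C\omega,\qquad Q_2\omega\le Ch^{1/2}.
\end{equation}
The first bound holds because $m^2$ is integrable on $[-X,X]$, while on the ends $m$ is bounded and $\rho_j'\ge\varepsilon$.

Let $\mathbf 1_\pm$ be the indicator function of $\{\pm y>0\}$. We claim that
\begin{equation}\label{half}
Q_1\mathbf 1_++Q_2\mathbf 1_-\le Ch^{1/2}.
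\end{equation}
Take $y>0$ if $j=1$, and $y<0$ if $j=2$. By (A3), $\rho_j'(y)$ is then bounded above and below by positive multiples of $\min(|y|,1)$. The substitution $s=\rho_j(y)$ therefore gives
\[
m(y)^2\,dy\le C\Bigl(1+\sum_{t=0,a,b,c}|s-\rho_j(t)|^{-1/2}\Bigr)ds.
\]
Since $\int_{\mathbb R}e^{-|s-s_1|/h}|s-s_2|^{-1/2}ds\le Ch^{1/2}$ uniformly in $s_1,s_2$, the claim follows.

The second bound in \eqref{three} is already known for $x\le0$. For $x>0$, the monotonicity of $\rho_1$ gives
\[
Q_11(x)=Q_1\mathbf 1_+(x)+e^{-\rho_1(x)/h}\,Q_1\mathbf 1_-(0)\le C\omega(x).
\]
Finally,
\[
Q_2\omega\le Q_2\mathbf 1_-+h^{1/2}Q_21+\int_0^\infty e^{-\rho_1/h}m^2\,dy\le Ch^{1/2},
\]
because the last integral is $Q_1\mathbf 1_+(0)$.
\end{proof}

\section{Solutions to the system}\label{system}
Extend $\varphi_a$ and $\varphi_b$ by zero to $\gamma$. They are $\cO(1)$ in $B_1$ by \eqref{decay}, since $\ell_1(a,x)=\ell_1(b,x)$ is at least $\Phi(x)$ everywhere and equals $\Phi(x)+\rho_1(x)$ for $x>0$. On $B=B_1\oplus B_2$ define
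\[
Tu=\bigl(K_1(hq_1u_1-Wu_2),\ K_2(hq_2u_2-W^*u_1)\bigr).
\]

\begin{pro}\label{solve}
Let $\alpha,\beta\in\mathbb C$ and $\varphi=\alpha\varphi_a+\beta\varphi_b$. The equation
\begin{equation}\label{integral}
u=(\varphi,0)+Tu
\end{equation}
has a unique solution in $B$. It is independent of $\eta$, linear in $(\alpha,\beta)$ and holomorphic in $E\in D$, and it satisfies
\begin{equation}\label{approx}
\begin{aligned}
\|u_1-\varphi\|_1+\|u_2\|_2&\le Ch^{1/2}(|\alpha|+|\beta|),\\
\|u_2+K_2W^*\varphi\|_2&\le Ch(|\alpha|+|\beta|).
\end{aligned}
\end{equation}
The square integrable solutions of \eqref{sys} on $\gamma$ are exactly those solutions of \eqref{integral} for which $u_1$ and $u_1'$ are continuous at $x_0$.
\end{pro}

\begin{proof}
We have $|Wv|+|W^*v|\le C|v|_h$ and $w_1\le2w_2$. So Lemma \ref{key} gives
\begin{equation}\label{T}
\|(Tu)_1\|_1\le C(h\|u_1\|_1+\|u_2\|_2),\qquad
\|(Tu)_2\|_2\le C(h^{1/2}\|u_1\|_1+h\|u_2\|_2).
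\end{equation}
Thus $T=\cO(1)$ and $T^2=\cO(h^{1/2})$. The series $u=\sum_{n\ge0}T^n(\varphi,0)$ converges uniformly in $E$ and gives the unique solution, of norm $\cO(|\alpha|+|\beta|)$. Its terms are holomorphic in $E$ and do not involve $\eta$. The first line of \eqref{approx} follows from \eqref{T}. The second follows from the first and Lemma \ref{key}, because
\[
u_2+K_2W^*\varphi=K_2\bigl(hq_2u_2-W^*(u_1-\varphi)\bigr).
\]

If $u_1$ and $u_1'$ are continuous at $x_0$, then $u$ solves \eqref{sys} by \eqref{inverse}. Taking $\eta=\varepsilon$ shows that $u$ and $u'$ decay exponentially.

Conversely, let $u\in L^2$ solve \eqref{sys}. The coefficients are bounded, so $u\in H^2$, and $u,u'$ are bounded. Hence $u\in B$ for $\eta=0$. By \eqref{inverse}, the components of $v=u-Tu$ solve the homogeneous equations of Lemma \ref{scalar}(i), and $v,v'$ are bounded on the ends. By Lemma \ref{scalar}(iii), $|\varphi_a|_h$ and $|\varphi_c|_h$ tend to $0$ at $-\infty$, while $|\varphi_b|_h$ and $|\chi_c|_h$ tend to $0$ at $+\infty$. So the constant Wronskians $\cW[v_1,\varphi_a]$, $\cW[v_1,\varphi_b]$, $\cW[v_2,\varphi_c]$ and $\cW[v_2,\chi_c]$ all vanish. This means that $v=(\alpha\varphi_a+\beta\varphi_b,0)$ for some $\alpha,\beta$.
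\end{proof}

\section{Quantisation condition}\label{quant}
\begin{pro}\label{locate}
There is $M>0$ such that, for small $h$, each disc $|E-e_k|<Mh^{3/2}$ contains exactly one resonance $E_k$, and every resonance in $\mathcal D_I$ is one of the $E_k$. Moreover, for $\lambda=e_k$, the resonance $E_k$ has a resonant state $u$ with
\begin{equation}\label{state}
\|u_1-\varphi\|_1=\cO(h^{1/2}),\qquad \|u_2+K_2W^*\varphi\|_2=\cO(h),
\end{equation}
where $\varphi=(-1)^k\varphi_a+\varphi_b$ and $K_2$ are taken at the real energy $E=\lambda$.
\end{pro}

\begin{proof}
Let $u$ solve \eqref{integral}. By \eqref{allow} and \eqref{approx}, the jumps of $(E-V_1)^{1/4}u_1$ and $(E-V_1)^{-1/4}hu_1'$ at $x_0$ are the entries of $N(E)\binom{\alpha}{\beta}$, where $N$ is holomorphic in $D$ and
\[
N(E)=\begin{pmatrix}-\sin\vartheta_a&\sin\vartheta_b\\-\cos\vartheta_a&-\cos\vartheta_b\end{pmatrix}+\cO(h^{1/2}).
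\]
The phases are evaluated at $x_0$. They have bounded imaginary parts, and $\vartheta_a+\vartheta_b=\cA(E)/h+\pi/2$. By Proposition \ref{solve}, the resonances in $D$ are therefore the zeros of
\begin{equation}\label{det}
\det N(E)=\cos\frac{\cA(E)}h+\cO(h^{1/2}).
\end{equation}

If $E\in\mathcal D_I$ is a resonance, we apply \eqref{det} with $\lambda=\Re E$. Since $|\cos z|\ge\frac2\pi\operatorname{dist}(z,\frac\pi2+\pi\mathbb Z)$, we find $E=e_k+\cO(h^{3/2})$ for some $k$. Next take $\lambda=e_k$. For $M$ large, the cosine dominates the remainder in \eqref{det} on the circle $|E-e_k|=Mh^{3/2}$. Rouch\'e's theorem then gives exactly one zero $E_k$ inside.

At $E_k$ we have $\vartheta_a+\vartheta_b=(k+1)\pi+\cO(h^{1/2})$. Hence a null vector of $N(E_k)$ can be normalised by $\beta=1$, and then $\alpha=(-1)^k+\cO(h^{1/2})$. For bounded $\alpha,\beta$, the solution of \eqref{integral} satisfies $\|u_1\|_1=\cO(1)$ and $\|u_2\|_2=\cO(h^{1/2})$ on all of $D$, and the weights do not depend on $E$. By Cauchy's estimates and linearity, replacing $(E_k,\alpha)$ by $(\lambda,(-1)^k)$ changes $u_1$ by $\cO(h^{1/2})$ in $B_1$ and $u_2$ by $\cO(h)$ in $B_2$. Now \eqref{state} follows from \eqref{approx}.
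\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{width}
Only $\Im E_k$ remains to be computed. Let $\lambda=e_k$ and $\eta=\varepsilon$, and let $u,\varphi$ be as in Proposition \ref{locate}. Multiply $Pu=E_ku$ by $\bar u$, integrate over the real half line $(-\infty,X]$, and take imaginary parts. This gives Green's formula
\begin{equation}\label{green}
\Im E_k\int_{-\infty}^X|u|^2dx=-h^2\Im\bigl(\bar u_1u_1'+\bar u_2u_2'+r_1\bar u_2u_1\bigr)(X).
\end{equation}
Its two sides will be expressed through two real integrals, both taken at $E=\lambda$.

\begin{lem}\label{integrals}
Put $\kappa=\sqrt{V_1(0)-\lambda}$ and $\mu=V_1'(0)-V_2'(0)$. Then
\begin{gather}
\int_{-\infty}^X\varphi^2dx=\cA'(\lambda)+\cO(h),\label{norm}\\
\mathcal M:=\int_{-\infty}^X\varphi_c\,W^*\varphi\,dx
=\frac12\Bigl(\frac{\pi h}{\kappa\mu}\Bigr)^{1/2}e^{-S/h}\bigl(r_0(0)+\kappa r_1(0)+\cO(h)\bigr).\label{overlap}
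\end{gather}
\end{lem}

\begin{proof}
For $t=a,b$ let $Z_t=h^2\cW[\varphi_t,\partial_E\varphi_t]$ at $E=\lambda$. By Cauchy's estimates on $D$, applying $h\partial_E$ at $\lambda$ preserves the bound on $q_t$, the bound \eqref{decay}, and the size of the remainder in \eqref{allow}. Differentiating the equation of $\varphi_t$ and formula \eqref{allow} in $E$, we get
\[
Z_t'=-(1-h^2\partial_Eq_t)\varphi_t^2=-(1+\cO(h))\varphi_t^2,\qquad
Z_t(x_0)=\sigma_t\partial_E\nu_t(x_0)+\cO(h).
\]
Also $Z_a(-\infty)=0$, and $Z_b(X)$ is exponentially small. Since $\nu_a(x_0)+\nu_b(x_0)=\cA(E)$, integration over $(-\infty,x_0]$ and $[x_0,X]$ proves \eqref{norm}.

By \eqref{decay}, the integrand of $\mathcal M$ is $\cO(m^2e^{-\Psi/h})$, where $\Psi(x)=\ell_1(b,x)+\ell_2(c,x)$. We have $\Psi'=-p_1-p_2$ on $(-\infty,b)$ and $\Psi'=p_1-p_2$ on $(b,X)$. So $\Psi$ grows linearly at $-\infty$ and attains its minimum only at $0$, where $\Psi(0)=S$ and $\Psi''(0)=\mu/(2\kappa)$. Near $0$, \eqref{forb} gives
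\[
\varphi_c\,W^*\varphi=\tfrac14(p_1p_2)^{-1/2}\bigl(r_0+r_1p_1+\cO(h)\bigr)e^{-\Psi/h}.
\]
As $p_1(0)=p_2(0)=\kappa$, Laplace's method yields \eqref{overlap}.
\end{proof}

The weights $w_j$ are $\cO(1)$ in $L^2$, and $\|u_2\|_2=\cO(h^{1/2})$. By \eqref{state} and \eqref{norm}, the integral in \eqref{green} is therefore $\cA'(\lambda)+\cO(h^{1/2})$.

To evaluate the right side of \eqref{green}, recall that
\[
K_2W^*\varphi(X)=\mathcal M\chi_c(X)+\varphi_c(X)\int_{\gamma\cap\{y>X\}}\chi_c\,W^*\varphi\,dy.
\]
The derivative at $X$ is given by the same formula with $\chi_c'(X)$ and $\varphi_c'(X)$ in place of $\chi_c(X)$ and $\varphi_c(X)$. We have $\ell_1(b,X)=S+\rho_1(X)$ with $\rho_1(X)>0$. So by Lemma \ref{scalar}(iii), the terms containing the integral, and also $|\varphi|_h(X)$, are exponentially smaller than $e^{-S/h}$. Moreover $w_1(X)=\cO(h^{1/2}e^{-S/h})$ and $w_2(X)=\cO(e^{-S/h})$. Hence \eqref{state} gives
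\[
|u_1|_h(X)+|u_2+\mathcal M\chi_c|_h(X)=\cO(he^{-S/h}).
\]
At $X$ we have $|\chi_c|_h=\cO(1)$ and, since $\Im\chi_c=\varphi_c$,
\[
h\Im(\bar\chi_c\chi_c')=-h\cW[\varphi_c,\chi_c]=1.
\]
As $\mathcal M=\cO(h^{1/2}e^{-S/h})$, formula \eqref{green} becomes
\begin{equation}\label{golden}
\Im E_k=-\frac{h\,\mathcal M^2}{\cA'(\lambda)}+\cO(h^{5/2}e^{-2S/h}).
\end{equation}
Inserting \eqref{overlap}, we obtain
\[
\Im E_k=-\frac{\pi h^2}{4}\,\frac{(r_0(0)+\kappa r_1(0))^2}{\cA'(e_k)\,\kappa\,\mu}\,e^{-2S(e_k)/h}+\cO(h^{5/2}e^{-2S(e_k)/h}).
\]
Together with Proposition \ref{locate}, this proves Theorem \ref{main}. \qed

\end{document}
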